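\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=false]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\aM}{\mathfrak{a}_M^*}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
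\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Det}{det}

\title{Classification of the Plancherel summands of reduced $C^*$-algebras of reductive $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clare and Crisp have shown that each Plancherel summand of the reduced $C^*$-algebra of a reductive $p$-adic group is Morita equivalent to a twisted crossed product. We prove that their model can be recovered from the algebra, and thereby classify the summands up to Morita equivalence and up to isomorphism. A complete Morita invariant consists of an action of a discrete group $\Omega$ on a convex set, together with a class in $H^3(\Omega,\Z)$. The action, and hence every $R$-group, is determined by the Fell topology alone. The class is the exact obstruction to removing the twist. It can have any finite order, even when all of the induced representations are irreducible; as a result the Clare--Crisp spectral sequence need not collapse integrally, and homeomorphic components of tempered duals can have different $K$-theory. For $\Sp_{2n}$ and $\SO_{2n+1}$ the invariant reduces to five integers.
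\end{abstract}

\section{Introduction}

Let $F$ be a finite extension of $\mathbb{Q}_p$, and let $G$ be the group of $F$-points of a connected reductive $F$-group. By a theorem of Plymen \cite{Ply}, the reduced $C^*$-algebra of $G$ is a direct sum of algebras $C^*_r(G)_{(M,\sigma)}$, one for each connected component of the tempered dual. Here $\sigma$ is a discrete-series representation of a Levi subgroup $M$. The main theorem of Clare and Crisp \cite{CC} is a Morita equivalence
\begin{equation}\label{eq:CC}
C^*_r(G)_{(M,\sigma)}\ \sim\ C(\widetilde X)\rtimes_\gamma W,
\end{equation}
in which $W$ is a finite group, $\gamma$ is a $2$-cocycle, and $\widetilde X$ is obtained by cutting a torus along the zeros of the Plancherel density. In this paper we strengthen \eqref{eq:CC} to a classification theorem, by showing that the twisted action on the right is determined, up to the natural equivalence, by the algebra on the left.

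The pattern for such a result is the theorem of Dixmier and Douady \cite{DD}: a separable continuous-trace algebra is determined up to Morita equivalence by its dual and a class in the third integral cohomology of the dual. That theorem does not reach most Plancherel summands, because reducibility of induced representations makes their duals non-Hausdorff. Work on these algebras has concentrated on finding models for them. Wassermann \cite{Was} found untwisted crossed-product models for real groups. For $p$-adic groups, Opdam and Solleveld \cite{OS} found local models, and Afgoustidis and Aubert \cite{AA} found global ones under a hypothesis on stabilisers, before \eqref{eq:CC} was proved in general. None of these results says when two models describe the same algebra, or whether the cocycle can be avoided by choosing a different model.

A small example shows what is at issue. Let $\Z/m\Z$ act on a disc by rotations. The crossed product is isomorphic to the algebra of $M_m(\C)$-valued functions on a disc that are diagonal at the centre. The same algebra arises from any abelian group of order $m$, permuting $m$ discs that have been joined at their centres. It also has automorphisms that permute the $m$ characters at the centre arbitrarily. So an isomorphism of crossed products need not respect either the commutative subalgebras or the group structure on the duals of the stabilisers, and it gives no direct comparison of cocycles.

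Our result is as follows. The space $\widetilde X$ is covered by a disjoint union of closed convex chambers in a Euclidean space. Let $D$ be one chamber, and let $\Omega$ be the group of all lifts of elements of $W$ that preserve $D$. The cocycle determines a torsion class $\delta\in H^3(\Omega,\Z)$. We prove in Theorem \ref{thm:main} that
\begin{quote}\itshape
two Plancherel summands, of the same group or of different groups, are Morita equivalent if and only if there is a homeomorphism $D_1\to D_2$ that conjugates $\Omega_1$ onto $\Omega_2$ and matches $\delta_1$ with $\delta_2$.
\end{quote}
If $G$ is not compact modulo its centre then the summand is in fact isomorphic to the stabilisation of $C(\widetilde X)\rtimes_\gamma W$, so that this is also a classification up to isomorphism. The remaining case is elementary (Remark \ref{rem:compact}).

The action of $\Omega$ on $D$ can be recovered from less than the algebra: it depends only on the corresponding component of the tempered dual, as a topological space. The Fell topology therefore determines all of the Knapp--Stein $R$-groups, and among summands with $\delta=0$ it determines the Morita equivalence class. We show that $\delta=0$ exactly when the summand is Morita equivalent to an untwisted crossed product of some commutative algebra by some finite group.

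The class $\delta$ is not determined by the topology. For every $n\geq 2$ we construct a summand for which all of the induced representations are irreducible and $\delta$ has order $n$. Such a summand has Hausdorff dual but is not Morita equivalent to a commutative algebra. The statement that irreducibility alone gives such an equivalence, quoted from \cite{Ply} in the introduction of \cite{AA}, thus needs an extra hypothesis like those in \cite[Section 5.2]{CC}. The same examples show that the $K$-theory spectral sequence of \cite{CC}, which collapses rationally, need not collapse over $\Z$. They also give two summands with homeomorphic duals and different $K$-theory.

We do not determine which triples $(D,\Omega,\delta)$ occur for a general group, a question that involves the classification of the discrete series. For $\Sp_{2n}$ and $\SO_{2n+1}$ we show that each summand is, stably and in a unique way, a tensor product of copies of five elementary algebras. This extends the integral $K$-theory computations for $\Sp_4$ in \cite{CC} to all ranks.

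The paper has four further sections. Section \ref{sec:general} proves an abstract classification theorem, which does not involve reductive groups. Section \ref{sec:p-adic} applies it to $C^*_r(G)$. Section \ref{sec:K} relates $\delta$ to projections and to $K$-theory, and Section \ref{sec:examples} contains the examples.

We close with some comments on related work. The role of alcoves and their symmetry groups is familiar from the spherical principal series; see \cite{KP} and the examples in \cite{CC}. The chamber form of \eqref{eq:CC} is used here only as a convenient restatement. Our lifting argument uses standard ideas about orbifold coverings and reflection groups \cite{Thu,Dav}. Rigidity questions of a similar kind have been studied for $C^*$-algebras of virtually abelian groups; see \cite{CLMW}. Finally, Solleveld \cite{Sol} describes the integral $K$-theory of each Bernstein summand by twisted equivariant $K$-theory. That result concerns a coarser decomposition, and does not address the Morita equivalence classes of the summands.

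\section{Rigidity for algebras of equivariant compact operators}\label{sec:general}

We write $\cK(\cH)$ for the compact operators on a Hilbert space $\cH$, and $\cK$ for $\cK(\ell^2)$. Recall that separable $C^*$-algebras $A_1$ and $A_2$ are Morita equivalent if and only if $A_1\otimes\cK\cong A_2\otimes\cK$ \cite{BGR}.

\subsection{Basic definitions}

Throughout this section $Y$ is a closed convex subset of a finite-dimensional Euclidean space, with nonempty interior $Y^\circ$, and $\Gamma$ is a discrete group of isometries of that space which preserves $Y$. The action is proper, so the stabilisers $\Gamma_y$ are finite. Let $p:Y\to Q=Y/\Gamma$ be the quotient map, and let $\Sigma\subseteq Q$ be the image of the set of points with nontrivial stabiliser.

A \emph{ball at $y\in Y$} is the intersection $B$ of $Y$ with an open Euclidean ball centred at $y$, so small that $g\overline B\cap\overline B=\emptyset$ for $g\notin\Gamma_y$, and that $\overline B\subset Y^\circ$ if $y\in Y^\circ$. Then $p(B)=B/\Gamma_y$, and $\Gamma_x\subseteq\Gamma_y$ for all $x\in B$.

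The \emph{codimension} of a point $y\in Y^\circ$ is the codimension of the affine subspace fixed by $\Gamma_y$. Points of codimension $0$ are \emph{free}. Points of codimension $1$ are \emph{mirror points}; their stabilisers are generated by one reflection. A point of codimension $2$ is a \emph{rotation point} if its stabiliser is a cyclic group of rotations, and a \emph{corner point} if its stabiliser is a dihedral reflection group, of order at least $4$.

For $U\subseteq Y$ we let $U^{(j)}$ be the set of points of $U\cap Y^\circ$ of codimension at most $j$. This set is obtained from $U\cap Y^\circ$ by removing a locally finite family of affine subspaces of codimension greater than $j$. Hence $Y^{(0)}$ is dense in $Y$. If $U\subseteq Y^\circ$ is open and connected then $U^{(1)}$ and $U^{(2)}$ are connected, and if $U$ is also convex then $U^{(2)}$ is simply connected.

\begin{definition}\label{def:A}
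Let $\omega:\Gamma\times\Gamma\to\T$ be a normalised $2$-cocycle. An \emph{$\omega$-representation} is a map $\rho$ from $\Gamma$ to the unitary group of a separable Hilbert space $\cH$, with $\rho(g)\rho(g')=\omega(g,g')\rho(gg')$. We call $\rho$ \emph{ample} if it is an infinite multiple of some $\omega$-representation, and its restriction to each $\Gamma_y$ contains every irreducible $\omega$-representation of $\Gamma_y$. For ample $\rho$ we let $A(Y,\Gamma,\rho)$ be the $C^*$-algebra of continuous functions $a:Y\to\cK(\cH)$ such that
\[
a(gy)=\rho(g)a(y)\rho(g)^*\qquad(g\in\Gamma,\ y\in Y)
\]
and such that $\|a(\cdot)\|$ vanishes at infinity on $Q$. This algebra is separable and stable. We let $\delta(\omega)\in H^3(\Gamma,\Z)$ be the image of $[\omega]\in H^2(\Gamma,\T)$ under the connecting map of $0\to\Z\to\R\to\T\to1$.
\end{definition}

\begin{lemma}\label{lem:coboundary}
Let $Z$ be $Y$ or $Y^\circ$. Then $\delta(\omega)=0$ if and only if there are continuous functions $c_g:Z\to\T$ with $c_g(g'y)c_{g'}(y)=\omega(g,g')c_{gg'}(y)$ for all $g,g'\in\Gamma$ and $y\in Z$.
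\end{lemma}

\begin{proof}
The condition says that $[\omega]$ becomes trivial in $H^2(\Gamma,C(Z,\T))$. Since $Z$ is convex, the sequence $0\to\Z\to C(Z,\R)\to C(Z,\T)\to1$ is exact. A cut-off function for the proper action makes $C(Z,\R)$ a direct summand of a coinduced module, so it has no cohomology in positive degrees. The connecting map $H^2(\Gamma,C(Z,\T))\to H^3(\Gamma,\Z)$ is therefore bijective, and it sends the class of $\omega$ to $\delta(\omega)$.
\end{proof}

Put $A=A(Y,\Gamma,\rho)$ and $A_y=\cK(\cH)^{\Gamma_y}$. Let $B$ be a ball at $y$, let $k\in A_y$, and let $f$ be a continuous $\Gamma_y$-invariant function vanishing outside $B$. Then $fk$ extends from $B$, by equivariance and by zero, to an element of $A$ that we still call $fk$. In particular, evaluation at $y$ maps $A$ onto $A_y$.

Since $C_0(Q)$ acts on $A$ by central multipliers, each irreducible representation of $A$ factors through some $A_y$. The dual $\widehat A$ is thus the set of $\Gamma$-orbits $[y,\pi]$ of pairs in which $\pi$ is an irreducible $\omega$-representation of $\Gamma_y$; the algebra acts on $\Hom_{\Gamma_y}(\pi,\cH)$. The following description of its topology is a twisted form of one in \cite[Section 4]{EE}.

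\begin{lemma}\label{lem:dual}
As $B$ runs over the balls at $y$, the sets
\[
N(B,\pi)=\{[x,\pi']\ |\ x\in B,\ \pi'\text{ occurs in }\pi|_{\Gamma_x}\}
\]
form a basis of open neighbourhoods of $[y,\pi]$. The map $\widehat A\to Q$ is a continuous open surjection, and two points of $\widehat A$ lie in the same fibre if and only if they have no disjoint neighbourhoods. The space $\widehat A$ is connected.
\end{lemma}

\begin{proof}
Let $e\in A_y$ be the projection onto a copy of $\pi$, and let $f$ be nonzero exactly on $B$. Then $N(B,\pi)$ is the set of representations that do not annihilate $fe$, so it is open. Conversely, suppose that $[y,\pi]$ does not annihilate $a\in A$. We can choose $e$ so that $ea(y)^*a(y)e=\lambda e$ with $\lambda>0$. On a small ball $B$ we have $ea(x)^*a(x)e\geq\frac\lambda2e$, so no point of $N(B,\pi)$ annihilates $a$. This proves the first assertion. The others follow because $N(B,\pi)$ maps onto $p(B)$ and contains every point over $p(B^{(0)})$, and because $Q$ is connected.
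\end{proof}

\subsection{Recognising strata in the dual}

In this subsection and the next we consider two algebras $A_i=A(Y_i,\Gamma_i,\rho_i)$ and a homeomorphism $\widehat{A_1}\to\widehat{A_2}$. By Lemma \ref{lem:dual} it descends to a homeomorphism $h:Q_1\to Q_2$.

\begin{lemma}\label{lem:strata}
The map $h$ carries $\Sigma_1$ onto $\Sigma_2$, and $p_1(Y_1^\circ)$ onto $p_2(Y_2^\circ)$. Suppose that $hp_1(y_1)=p_2(y_2)$. If $y_1$ is a mirror, corner or rotation point, then $y_2$ is a point of the same kind, and the two stabilisers have the same order.
\end{lemma}

\begin{proof}
We omit the subscripts when describing a property of a single dual. Let $\nu(q)$ be the number of points of $\widehat A$ over $q\in Q$.

\emph{The set $\Sigma$.} We claim that the closed set $\Sigma$ is the closure of $\{\nu>1\}$. Certainly $\nu=1$ off $\Sigma$. Let $B$ be a ball at a point $y$ with $\Gamma_y\neq1$. Averaging an interior point of $B$ gives an interior point fixed by $\Gamma_y$. So we can choose $x\in B\cap Y^\circ$ with $\Gamma_x$ nontrivial and of least possible order. Then $\Gamma_x$ acts freely on the nonzero vectors orthogonal to its fixed space. Its abelian subgroups are therefore cyclic, so its Sylow subgroups are cyclic or generalised quaternion, and $H^2(\Gamma_x,\T)=0$ \cite[VI.9]{Bro}. Hence $\nu(p(x))$ is the number of conjugacy classes of $\Gamma_x$, which exceeds $1$.

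\emph{The boundary.} The space $Q-\Sigma$ is a topological manifold, with boundary $p(\partial Y)-\Sigma$. If the fixed space of an element $g\neq1$ meets $Y$ then it meets $Y^\circ$, so its intersection with $\partial Y$ has dimension at most $\dim Y-2$. Thus $p(\partial Y)$ is the closure in $Q$ of the boundary of $Q-\Sigma$. This proves the first assertion, and shows that $\dim Y_1=\dim Y_2$.

From now on the points $y_i$ are interior, with stabilisers $H_i$, and $B_i$ is a ball at $y_i$ with $hp_1(B_1)\subseteq p_2(B_2)$. We shall use the following observation.
\begin{itemize}
\item[$(*)$] Once $h$ is known to match the free points, or the mirror points, it restricts to a homotopy equivalence between the images of these points in $p_1(B_1)$ and in $p_2(B_2)$.
\end{itemize}
Indeed, radial scaling shows that an inclusion of concentric balls induces a homotopy equivalence on these sets. Choose smaller balls so that $h$ and $h^{-1}$ give maps $p_1(B_1')\to p_2(B_2')\to p_1(B_1)\to p_2(B_2)$. Both composites of consecutive maps induce homotopy equivalences, and hence all three maps do.

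\emph{Reflection groups.} Write a stabiliser as $H=H'\rtimes R$, where $H'$ is generated by the reflections in $H$, and $R$ is the stabiliser of an open chamber $C$ for $H'$. The set $B^{(0)}\cap C=(B\cap C)^{(1)}$ is connected, and $p(B^{(0)})$ is its quotient by the free action of $R$. So $\pi_1(p(B^{(0)}))$ surjects onto $R$. If $R=1$ then $p(B^{(0)})\cong B\cap C$ is contractible. By $(*)$, $H_1$ is a reflection group if and only if $H_2$ is.

\emph{Mirror points.} Let $\widehat A_\Sigma$ be the part of $\widehat A$ over $\Sigma$. Near a mirror point, $\widehat A_\Sigma\to\Sigma$ is a two-sheeted covering, by Lemma \ref{lem:dual}.

This fails at a corner point. An irreducible projective representation $\pi$ of a dihedral group has dimension $1$ or $2$, because the group has a cyclic subgroup of index $2$. If $\dim\pi=2$ then neither of the two generating reflections acts by a scalar, so every neighbourhood of $[y,\pi]$ contains both points over some mirror point. Since $\sum_\pi(\dim\pi)^2=|H|\geq4$, either such a $\pi$ exists or $\nu(p(y))\geq4$.

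A point of codimension at least $2$ whose stabiliser is a reflection group lies in the closure of the set of corner points. So among points whose stabiliser is a nontrivial reflection group, the mirror points are those near which $\widehat A_\Sigma\to\Sigma$ is a two-sheeted covering. Thus $h$ matches them.

\emph{Corner points.} If $H$ is a reflection group then $p(B)\cong B\cap\overline C$. The connected components of the set of mirror points in $p(B)$ are the open facets of $B\cap \overline C$, and their number is the codimension of $y$. By $(*)$, $h$ matches corner points, and it matches the two facets at such points. The part of $\widehat A$ over one facet consists of two sheets, and by the previous step $[y,\pi]$ lies in the closure of exactly $\dim\pi$ of them. The dimensions are therefore preserved, and so is $|H|=\sum_\pi(\dim\pi)^2$.

\emph{Rotation points.} Let $y_1$ be a rotation point, with $|H_1|=m$. There are no mirror points near $y_1$, so $H_2$ contains no reflections. Since $\pi_1(p_1(B_1^{(0)}))\cong\Z$, the group $H_2$ is a quotient of $\Z$ by $(*)$. For a cyclic stabiliser, $\nu$ is equal to its order. Now $\nu=m$ on $\Sigma_1$ near $p_1(y_1)$, so $|H_2|=m$ and every nontrivial stabiliser near $y_2$ equals $H_2$. Thus $\Sigma_2$ is locally the fixed space of $H_2$, and invariance of dimension shows that this space has codimension $2$.
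\end{proof}

\subsection{Recovering the action}

\begin{definition}
A \emph{conjugacy} from $(Y_1,\Gamma_1)$ to $(Y_2,\Gamma_2)$ is a pair $(f,\phi)$ consisting of a homeomorphism $f:Y_1\to Y_2$ and an isomorphism $\phi:\Gamma_1\to\Gamma_2$, with $f(gy)=\phi(g)f(y)$ for all $g$ and $y$.
\end{definition}

\begin{proposition}\label{prop:lift}
There is a conjugacy $(f,\phi)$ with $p_2f=hp_1$.
\end{proposition}

\begin{proof}
By a \emph{local lift} of $h$ we mean an open embedding $f:U\to Y_2^\circ$, defined on a connected open set $U\subseteq Y_1^\circ$, with $p_2f=hp_1$.

\emph{Two local lifts on $U$ differ by a unique element of $\Gamma_2$.} If $f'$ is a second one, then $j=f'f^{-1}$ is an embedding of $f(U)$ with $p_2j=p_2$. At free points we have $j(x)=g_xx$, where $g_x\in\Gamma_2$ is locally constant. If $g_x=g$ on one side of a mirror point with reflection $s$, then by continuity $g_x$ is $g$ or $gs$ on the other side. The second possibility would give $j(sx)=j(x)$. So $g_x$ extends to a locally constant function on the connected set $f(U)^{(1)}$, and the claim follows by density.

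\emph{A local lift exists near each $y_1\in Y_1^{(2)}$.} Take $y_2$, $H_i$ and $B_i$ as in the proof of Lemma \ref{lem:strata}. By invariance of domain it is enough to find a continuous injection $B_1\to B_2$ over $h$. At a free point there is nothing to prove.

At a mirror or corner point, $h$ is an embedding $B_1\cap\overline{C_1}\to B_2\cap\overline{C_2}$ of pieces of closed chambers, and it respects their faces. Since $|H_1|=|H_2|$, the resulting bijection between the generating reflections extends to an isomorphism $\alpha:H_1\to H_2$. This isomorphism carries the stabiliser of $x\in B_1\cap\overline{C_1}$ onto that of $h(x)$. So $gx\mapsto\alpha(g)h(x)$ is a well-defined continuous injection.

At a rotation point with stabiliser of order $m$, the map $B_i^{(0)}\to p_i(B_i^{(0)})$ is the connected $m$-fold covering of a space with fundamental group $\Z$. By $(*)$, the covering for $i=1$ is the pullback under $h$ of the covering for $i=2$. This gives an injective lift on $B_1^{(0)}$. It extends continuously over the fixed space of $H_1$, because $B_2\to B_2/H_2$ is proper and is one-to-one over the fixed space of $H_2$.

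\emph{Passage to a global lift.} The germs of local lifts form a covering space of the simply connected space $Y_1^{(2)}$. A section gives a local homeomorphism $f:Y_1^{(2)}\to Y_2^{(2)}$ over $h$.

Let $y_1\in Y_1$ be arbitrary, possibly on the boundary, and let $B_2$ be a ball at a point over $hp_1(y_1)$. For a small ball $B_1$ at $y_1$, the connected set $f(B_1^{(2)})$ lies in $\Gamma_2B_2$, and hence in a single translate of $B_2$. Shrinking $B_2$, we see that $f$ has a limit at $y_1$. So $f$ extends continuously to $Y_1$.

The same construction gives a map $f':Y_2\to Y_1$ over $h^{-1}$. By the first step, applied to the identity of $Q_1$, the composite $f'f$ agrees locally on $Y_1^{(2)}$ with an element of $\Gamma_1$. By connectedness and density it is an element of $\Gamma_1$. Likewise $ff'\in\Gamma_2$, so $f$ is a homeomorphism. Finally, the first step gives $f\Gamma_1f^{-1}\subseteq\Gamma_2$, and the reverse inclusion holds by symmetry.
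\end{proof}

\subsection{Recovering the twist}

We now fix $(Y,\Gamma)$ and two ample $\omega_i$-representations $\rho_i$ on Hilbert spaces $\cH_i$. Let $\Phi:A_1\to A_2$ be an isomorphism that induces the identity on $Q$. We shall prove that $\delta(\omega_1)=\delta(\omega_2)$. Over the free points, the unitaries that implement $\Phi$ form a circle bundle. These unitaries need not have limits at the other points, but we shall use their determinants to extend the bundle canonically.

For each $y$ there is an isomorphism $\Phi_y:A_{1,y}\to A_{2,y}$ with $\Phi(a)(y)=\Phi_y(a(y))$. If $B$ is a ball at $y$ and $k\in A_{1,y}$, then $x\mapsto\Phi_x(k)$ is norm-continuous on $B$, as one sees by applying $\Phi$ to the elements $fk$. For $x\in Y^{(0)}$ we put
\[
P_x=\{u:\cH_1\to\cH_2\text{ unitary}\ |\ \Phi_x(k)=uku^*\text{ for all }k\in\cK(\cH_1)\}.
\]
With the strong operator topology these sets form a principal $\T$-bundle $P$ over $Y^{(0)}$. A local section is given by $u(x)\xi=\Phi_x(|\xi\rangle\langle v|)v'(x)$, where $v$ is a fixed unit vector and $v'(x)$ is a continuously varying unit vector in the range of $\Phi_x(|v\rangle\langle v|)$. For $g\in\Gamma$, the map $u\mapsto\rho_2(g)u\rho_1(g)^*$ sends $P_x$ to $P_{gx}$.

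Let $B$ be a ball at $y\in Y^\circ$, and let $E\subset\cH_1$ be a $\Gamma_y$-invariant subspace of finite dimension $r$, with projection $e$. The ranges $E'_x$ of the projections $\Phi_x(e)$ form a vector bundle over $B$, with $\rho_2(g)E'_x=E'_{gx}$ for $g\in\Gamma_y$. Its rank is $r$, because $E'_x=uE$ for $u\in P_x$. Thus
\[
\cL_{E,x}=\Hom(\textstyle\bigwedge^rE,\bigwedge^rE'_x)
\]
defines a line bundle $\cL_E$ over all of $B$. Each $u\in P_x$ gives a unit vector $\Det_Eu=\bigwedge^r(u|_E)$ in $\cL_{E,x}$.

Call $E$ \emph{regular at $y$} if it is a nonzero multiple of the regular $\omega_1$-representation of $\Gamma_y$, and \emph{minimal} if it is a single copy of that representation. Minimal subspaces exist by ampleness. A subspace that is regular at $y$ is regular at every point of $B$.

\begin{lemma}\label{lem:regular}
Let $E$ be minimal at $y$.
\begin{enumerate}[\rm(a)]
\item $E'_y$ is a copy of the regular $\omega_2$-representation of $\Gamma_y$.
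\item If $\widetilde E\cong E^{\oplus m}$ is regular at $y$, there is a unitary isomorphism $\cL_{\widetilde E}\cong\cL_E^{\otimes m}$ over $B$ that sends $\Det_{\widetilde E}u$ to $(\Det_Eu)^{\otimes m}$ for all $x\in B^{(0)}$ and $u\in P_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The simple summands of $A_{i,y}$ are indexed by the irreducible $\omega_i$-representations of $\Gamma_y$, and the minimal projections in the summand $\pi$ are the projections onto copies of $\pi$. So $\Phi_y$ induces a bijection $\pi\mapsto\pi'$, such that the multiplicity of $\pi'$ in $E'_y$ equals that of $\pi$ in $E$. The equality of ranks noted above, applied to a copy of $\pi$, gives $\dim\pi'=\dim\pi$. This proves (a).

For (b), choose partial isometries $v_1,\dots,v_m\in A_{1,y}$ that identify $E^{\oplus m}$ with $\widetilde E$. The operators $\Phi_x(v_j)$ identify $(E'_x)^{\oplus m}$ with $\widetilde E'_x$, continuously in $x\in B$, and $uv_j=\Phi_x(v_j)u$ for $u\in P_x$.
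\end{proof}

\begin{definition}\label{def:admissible}
Let $U\subseteq Y^\circ$ be open. A continuous section $u$ of $P$ over $U^{(0)}$ is \emph{admissible on $U$} if the following hold for each $y\in U$.
\begin{enumerate}[\rm(1)]
\item For some subspace $E$ that is regular at $y$, the section $\Det_Eu$ of $\cL_E$ extends continuously to a neighbourhood of $y$.
\item If $y$ is a mirror point, with reflection $s$, then $u(sx)-u(x)\to0$ strongly as $x\to y$ through free points.
\end{enumerate}
\end{definition}

Admissibility is a local property. It is preserved under multiplication by $C(U,\T)$, and under transport by the maps $u\mapsto\rho_2(g)u\rho_1(g)^*$.

\begin{lemma}\label{lem:unique}
An admissible section satisfies condition \textup{(1)} for every subspace that is regular at $y$. Any two admissible sections on $U$ differ by a function in $C(U,\T)$.
\end{lemma}

\begin{proof}
We first consider scalar functions. Let $B$ be a ball at an interior point, and let $f:B^{(0)}\to\T$ be continuous. Suppose that some power $f^m$ extends continuously to $B$, and that $f(sx)-f(x)\to0$ at each mirror point of $B$, with $s$ the corresponding reflection. Then $f$ extends continuously to $B$. Indeed, after dividing by a continuous $m$th root of the extension of $f^m$, we may assume that $f$ takes values in the group $\mu_m$ of $m$th roots of unity. It is then locally constant, with the same value on both sides of each mirror point. Since $B^{(1)}$ is connected, $f$ is constant.

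Now let $u$ be admissible and let $E$ be minimal at $y$. In a local trivialisation of $\cL_E$, the function $\Det_Eu$ satisfies these hypotheses, by Lemma \ref{lem:regular}(b) and condition (2). So it extends, and Lemma \ref{lem:regular}(b) gives the same conclusion for every regular subspace.

If $fu$ is a second admissible section, then $f^r=\Det_E(fu)/\Det_Eu$ extends near $y$. Condition (2) for $u$ and $fu$ gives $f(sx)-f(x)\to0$ at mirror points. So $f$ extends.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:exist}
Each $y\in Y^\circ$ has a neighbourhood on which there is an admissible section.
\end{lemma}

\begin{proof}
Put $H=\Gamma_y$ and $r=|H|$. Let $B$ be a ball at $y$, and let $E$ be minimal at $y$. For a continuous unit section $\ell$ of $\cL_E$ over $B$, the sets
\[
P^\ell_x=\{u\in P_x\ |\ \Det_Eu=\ell(x)\}
\]
form a principal $\mu_r$-bundle $P^\ell$ over $B^{(0)}$. Any continuous section of $P^\ell$ satisfies condition (1) throughout $B$. If $y$ is free there is nothing more to prove, so we consider three further cases.

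\emph{Rotation points.} Since $H$ is cyclic, we can rescale each $\rho_i|_H$ to an ordinary representation. Then $H$ acts on $P|_{B^{(0)}}$ and on $\cL_E$, and $\Det_E$ is equivariant. By Lemma \ref{lem:regular}(a), both $E$ and $E'_y$ are copies of the regular representation, so $H$ acts trivially on $\cL_{E,y}$. After averaging and shrinking $B$ we may take $\ell$ to be invariant.

Now $H$ acts on $P^\ell$, commuting with $\mu_r$, so $P^\ell$ is pulled back from a principal $\mu_r$-bundle over $B^{(0)}/H$. A generator of $\pi_1(B^{(0)})$ maps to an $r$th power in $\pi_1(B^{(0)}/H)\cong\Z$. Hence $P^\ell$ has trivial monodromy, and so has a section. There are no mirror points in $B$, so this section is admissible.

\emph{Mirror and corner points.} Let $C$ be an open chamber for $H$, and let $s$ be the reflection in one of its facets. Choose $S_i\in\T\rho_i(s)$ with $S_i^2=1$. At a point $z\in B$ of the open facet,
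\[
A_{i,z}=\cK(\ker(S_i-1))\oplus\cK(\ker(S_i+1)),
\]
and $\Phi_z$ either preserves or exchanges the two signs. By continuity the answer does not depend on $z$. Replacing $S_2$ by $-S_2$ if necessary, we arrange that the signs are preserved.

At a corner point, choose $T_i$ in the same way for the second generating reflection $t$, and let $m$ be the order of $st$. The operator $(S_iT_i)^m$ is a scalar $\varepsilon_i$. Conjugation by $S_i$ inverts it, so $\varepsilon_i=\pm1$. We claim that $\varepsilon_1=\varepsilon_2$. If $\varepsilon_1=1$, then $S_1$ and $T_1$ generate an ordinary representation of $H$ that is a rescaling of $\rho_1|_H$. By ampleness they fix a common unit vector $v$. The range of $\Phi_z(|v\rangle\langle v|)$ is fixed pointwise by $S_2$ for $z$ on the first facet, and by $T_2$ for $z$ on the second. Letting $z\to y$, we find a nonzero vector fixed by both, so $\varepsilon_2=1$. The converse follows by considering $\Phi^{-1}$, and the claim is proved.

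Consequently the map $u\mapsto S_2uS_1$, together with $u\mapsto T_2uT_1$ at a corner point, generates an action of $H$ on $P|_{B^{(0)}}$. In the same way $H$ acts on $\cL_E$, and $\Det_E$ is equivariant. By Lemma \ref{lem:regular}(a), the involutions $S_1|_E$ and $S_2|_{E'_y}$ both have trace zero, so both have determinant $(-1)^{r/2}$. The same holds for the $T_i$. Thus $H$ acts trivially on $\cL_{E,y}$, and again we may take $\ell$ to be invariant. Choose a section of $P^\ell$ over the convex set $B\cap C$, and extend it to an $H$-equivariant section $u$ over $B^{(0)}$.

It remains to check condition (2). By equivariance it is enough to do so at a point $z$ of an open facet of $C$, say the one belonging to $s$. Let $v$ be a unit vector with $S_1v=\pm v$. The vector $u(x)v$ lies in the range of $\Phi_x(|v\rangle\langle v|)$. As $x\to z$, this projection converges in norm to a projection whose range lies in $\ker(S_2\mp1)$. Therefore
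\[
u(sx)v-u(x)v=(\pm S_2-1)u(x)v\to0.
\]
Every vector is a linear combination of two such $v$, so (2) holds.

\emph{Points of codimension at least $3$.} Take any $\ell$. By the preceding cases there is an admissible section $u$ near each point of $B^{(2)}$. Lemma \ref{lem:unique} shows that $\Det_Eu/\ell$ extends continuously there. Dividing $u$ by an $r$th root of this function, we may assume that $\Det_Eu=\ell$. By the same lemma, two admissible sections with this property differ by a locally constant $\mu_r$-valued function. Their germs therefore form a covering space of $B^{(2)}$. Since $B^{(2)}$ is simply connected, we obtain a section of $P^\ell$ that is admissible on $B^{(2)}$. It satisfies (1) on all of $B$, and every mirror point of $B$ lies in $B^{(2)}$.
\end{proof}

\begin{proposition}\label{prop:twist}
We have $\delta(\omega_1)=\delta(\omega_2)$.
\end{proposition}

\begin{proof}
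By Lemmas \ref{lem:unique} and \ref{lem:exist}, the admissible sections form the sheaf of sections of a principal $\T$-bundle over $Y^\circ$. This space is contractible, so there is an admissible section $u$ on all of $Y^\circ$. Its translates are admissible too, so there are functions $c_g\in C(Y^\circ,\T)$ with
\[
\rho_2(g)u(x)\rho_1(g)^*=c_g(x)u(gx)\qquad(x\in Y^{(0)}).
\]
Applying this identity twice gives $c_g(g'x)c_{g'}(x)=(\omega_2\overline{\omega_1})(g,g')c_{gg'}(x)$ on $Y^{(0)}$, and hence on $Y^\circ$. Now apply Lemma \ref{lem:coboundary}.
\end{proof}

\subsection{The classification theorem}

\begin{theorem}\label{thm:general}
For $i=1,2$ let $A_i=A(Y_i,\Gamma_i,\rho_i)$, where $\rho_i$ is an ample $\omega_i$-representation.
\begin{enumerate}[\rm(1)]
\item Each homeomorphism $\widehat{A_1}\to\widehat{A_2}$ induces a homeomorphism $Q_1\to Q_2$, which lifts to a conjugacy from $(Y_1,\Gamma_1)$ to $(Y_2,\Gamma_2)$.
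\item $A_1\cong A_2$ if and only if there is a conjugacy $(f,\phi)$ with $\phi^*\delta(\omega_2)=\delta(\omega_1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Proposition \ref{prop:lift}. For (2), note that a conjugacy identifies $A_2$ with $A(Y_1,\Gamma_1,\rho_2\circ\phi)$, through $a\mapsto a\circ f$. Given an isomorphism $A_1\to A_2$, make this identification using the conjugacy from (1). The isomorphism then induces the identity on $Q_1$, and Proposition \ref{prop:twist} applies.

For the converse we may assume that the two actions are equal and that $\delta(\omega_1)=\delta(\omega_2)$. Lemma \ref{lem:coboundary}, applied to $\omega_1\overline{\omega_2}$, gives functions $c_g\in C(Y,\T)$ such that the unitaries $I_{g,y}=\rho_1(g)\oplus c_g(y)\rho_2(g)$ satisfy
\[
I_{g,g'y}I_{g',y}=\omega_1(g,g')I_{gg',y}.
\]
Define an algebra $L$ of functions $Y\to\cK(\cH_1\oplus\cH_2)$ as in Definition \ref{def:A}, with $I_{g,y}$ in place of $\rho(g)$. Then $A_1$ and $A_2$ are complementary corners of $L$. Each irreducible representation of $L$ factors through an evaluation map $L\to\cK(\cH_1\oplus\cH_2)^{\Gamma_y}$, which is surjective by averaging. Both summands of $\cH_1\oplus\cH_2$ contain every irreducible $\omega_1$-representation of $\Gamma_y$, so both corners are full. Thus $A_1$ and $A_2$ are Morita equivalent. Being stable, they are isomorphic.
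\end{proof}

\section{\texorpdfstring{The Plancherel summands of $C^*_r(G)$}{The Plancherel summands}}\label{sec:p-adic}

\subsection{Background on the Clare--Crisp model}

We recall what we need from \cite[Section 3]{CC}. Let $M$ be a Levi factor of a parabolic subgroup of $G$, let $\sigma$ be a discrete-series representation of $M$, and let $K$ be a maximal compact subgroup in good position with respect to $M$. Write $X$ for the torus of unramified unitary characters of $M$, and $\Theta:\aM\to X$ for its universal covering, with kernel $\Lambda$. The group $W_M=N_G(M)/M$ acts faithfully on $\aM$, preserving an inner product. The finite group
\[
W=\{\psi s\in X\rtimes W_M\ |\ {}^s\sigma\cong\sigma\otimes\psi\}
\]
acts on $X$ by $(\psi s)\chi=\psi\,{}^s\chi$. The stabiliser $W_\chi$ projects isomorphically onto the stabiliser of $\sigma\otimes\chi$ in $W_M$.

Choose lifts $\tilde s\in K\cap N_G(M)$ of the elements of $W_M$, and for each $w=\psi s\in W$ a unitary intertwiner $T_w:{}^{\tilde s}\sigma\to\sigma\otimes\psi$, with $\tilde 1=1$ and $T_1=1$. The cocycle $\gamma$ is defined by
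\begin{equation}\label{eq:gamma}
T_{w_2}T_{w_1}=\overline\gamma(w_2,w_1)\,T_{w_2w_1}\,\sigma\big((\widetilde{s_2s_1})^{-1}\tilde s_2\tilde s_1\big).
\end{equation}
In other words, $\overline\gamma$ is a cocycle for the central extension $\mathcal E$ of $W$ by $\T$ that consists of all possible triples $(\psi,\tilde s,T_w)$, modulo the triples $(1,m,\sigma(m))$ with $m\in K\cap M$.

The normalised intertwining operators attached to the elements of $W_\chi$ span the commutant of the induced representation $\Ind(\sigma\otimes\chi)$. Let $W'_\chi$ be the subgroup of elements whose operators are scalar. It is generated by reflections \cite{Sil}, and $wW'_\chi w^{-1}=W'_{w\chi}$. The condition $w\in W'_\chi$ is constant along paths of $w$-fixed points \cite[Section 3.4]{CC}.

A \emph{chamber} is the closure of a connected component of $\{x\in\aM\ |\ W'_{\Theta(x)}=1\}$. The compact $W$-space $\widetilde X$ is the quotient by $\Lambda$ of the disjoint union of the chambers. We have $\widetilde X/W=X/W$, and the stabiliser of a point of $\widetilde X$ over $\chi$ is the $R$-group of $\sigma\otimes\chi$.

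\begin{theorem}[{Clare--Crisp \cite[Section 3.5]{CC}}]\label{thm:CC}
There is a $C(X/W)$-linear Morita equivalence between $C^*_r(G)_{(M,\sigma)}$ and $C(\widetilde X)\rtimes_\gamma W$.
\end{theorem}

\subsection{The invariant}

Let $\widetilde W$ be the preimage of $W$ in $\aM\rtimes W_M$. It is a discrete group of isometries of $\aM$, with $\widetilde W/\Lambda=W$. By the properties of $W'_\chi$ just recalled, the set of $x$ with $W'_{\Theta(x)}\neq1$ is a locally finite $\widetilde W$-invariant union of hyperplanes, which we call \emph{walls}. The reflection in each wall belongs to $\widetilde W$. The chambers are therefore convex. Reflection in a wall exchanges any two chambers that share a facet in that wall, so $\widetilde W$ permutes the chambers transitively.

\begin{definition}
Let $D$ be a chamber, and let $\Omega$ be its stabiliser in $\widetilde W$. Let $\omega$ be the pullback of $\overline\gamma$ to $\Omega$, and put $\delta=\delta(\omega)\in H^3(\Omega,\Z)$.
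\end{definition}

The class $\delta$ has finite order because $W$ is finite. We have $D/\Omega=X/W$. For $x\in D$, the stabiliser $\Omega_x$ maps isomorphically onto the $R$-group of $\sigma\otimes\Theta(x)$.

Let $\rho$ be an infinite multiple of the regular $\overline\gamma$-representation of $W$, on a Hilbert space $\cH$. Each $\Omega_x$ embeds in $W$, so $\rho$ pulls back to an ample $\omega$-representation of $\Omega$.

\begin{lemma}\label{lem:model}
There is a $C(X/W)$-linear Morita equivalence $C^*_r(G)_{(M,\sigma)}\sim A(D,\Omega,\rho)$.
\end{lemma}

\begin{proof}
The restriction of $\rho$ to any subgroup of $W$ contains all of its irreducible $\overline\gamma$-representations. By \cite[Section 2.3]{CC}, the module $C(\widetilde X,\cH)$ is then a Morita equivalence between $C(\widetilde X)\rtimes_\gamma W$ and $C(\widetilde X,\cK(\cH))^W$. An element of the latter algebra is a $\widetilde W$-equivariant function on the disjoint union of the chambers. By transitivity, restriction to $D$ is an isomorphism onto $A(D,\Omega,\rho)$. Now apply Theorem \ref{thm:CC}.
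\end{proof}

\subsection{Classification of the summands}

\begin{theorem}\label{thm:main}
For $i=1,2$ let $G_i$ be a reductive group over a $p$-adic field $F_i$, and let $A_i=C^*_r(G_i)_{(M_i,\sigma_i)}$, with associated triple $(D_i,\Omega_i,\delta_i)$. The residue characteristics may differ.
\begin{enumerate}[\rm(1)]
\item Each homeomorphism $\widehat{A_1}\to\widehat{A_2}$ induces a homeomorphism $D_1/\Omega_1\to D_2/\Omega_2$, which lifts to a conjugacy from $(D_1,\Omega_1)$ to $(D_2,\Omega_2)$.
\item $A_1$ and $A_2$ are Morita equivalent if and only if there is a conjugacy $(f,\phi)$ from $(D_1,\Omega_1)$ to $(D_2,\Omega_2)$ with $\phi^*\delta_2=\delta_1$.
\item If $G_i$ is not compact modulo its centre, then $A_i\cong(C(\widetilde X_i)\rtimes_{\gamma_i}W_i)\otimes\cK$. If this holds for both groups, the conditions in \textup{(2)} are equivalent to $A_1\cong A_2$.
\end{enumerate}
\end{theorem}

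\begin{proof}
Parts (1) and (2) follow from Lemma \ref{lem:model} and Theorem \ref{thm:general}.

For (3) it suffices to show that $A_i$ is stable. A reductive $p$-adic group that is not compact modulo its centre is not amenable. It therefore has no finite-dimensional tempered representation $\pi$, since $\pi\otimes\overline\pi$ would be tempered and would contain the trivial representation. So each fibre of the $C(X_i/W_i)$-algebra $A_i$ is a finite direct sum of copies of $\cK$. By \cite[Proposition 3.4]{HRW}, a separable $C(Z)$-algebra with stable fibres is stable whenever $Z$ is compact, metrisable and finite-dimensional.
\end{proof}

\begin{corollary}\label{cor:R-groups}
A homeomorphism $\widehat{A_1}\to\widehat{A_2}$ carries the set of constituents of each $\Ind(\sigma_1\otimes\chi_1)$ onto the set of constituents of some $\Ind(\sigma_2\otimes\chi_2)$. There is an isomorphism between the two $R$-groups under which their linear representations on $\mathfrak a^*_{M_1}$ and $\mathfrak a^*_{M_2}$ are equivalent. If such a homeomorphism exists and $\delta_1=0$ and $\delta_2=0$, then $A_1$ and $A_2$ are Morita equivalent.
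\end{corollary}

\begin{proof}
The sets of constituents are the fibres of $\widehat{A_i}\to D_i/\Omega_i$. A conjugacy matches stabilisers, and it preserves the dimensions of the fixed sets of their subgroups. The linear representations preserve lattices, and a rational representation of a finite group is determined by the dimensions of the fixed spaces of the cyclic subgroups \cite[Section 13.1]{Ser}. The last assertion follows from parts (1) and (2) of the theorem.
\end{proof}

Since the duals of the summands are the connected components of the tempered dual, we also obtain a statement about the whole algebra.

\begin{corollary}
Suppose that neither $G_1$ nor $G_2$ is compact modulo its centre. Then $C^*_r(G_1)\cong C^*_r(G_2)$ if and only if there is a bijection between their Plancherel summands under which corresponding triples are related as in Theorem \ref{thm:main}\textup{(2)}.\qed
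\end{corollary}

\begin{remark}\label{rem:compact}
If $G$ is compact modulo its centre then $M=G$, the dimension $d$ of $\sigma$ is finite, and $\Omega$ is a lattice of translations. The summand is the unital algebra of sections of the flat $M_d(\C)$-bundle over the torus $\aM/\Omega$ with holonomy given by the $T_w$. Its isomorphism class is equivalent to the data of $d$, $\Omega$ and the commutator pairing $\bigwedge^2\Omega\to\mu_d$ of the $T_w$. Indeed, this pairing is the class in $H^2(\aM/\Omega,\mu_d)$ that obstructs lifting the structure group to $\mathrm{SU}(d)$, so it is an invariant. Conversely, it determines $[\omega]$. Any two finite-dimensional irreducible $\omega$-representations of $\Omega$ differ by a character, so any two $\omega$-representations of dimension $d$ are joined by a path, and their bundles are isomorphic.
\end{remark}

\begin{remark}
The conjugacy in Theorem \ref{thm:main} cannot be required to be affine. For the spherical principal series of $\GL_3(F)$ and of $\GL_1(F)\times\PGL_3(F)$, the chamber is an infinite triangular prism, and $\Omega\cong\Z$ acts by a screw motion and by a translation respectively. Both quotients are solid tori, so the two summands are isomorphic.
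\end{remark}

\section{\texorpdfstring{The class $\delta$ and $K$-theory}{The twist and K-theory}}\label{sec:K}

We fix a summand $A=C^*_r(G)_{(M,\sigma)}$ and identify $A\otimes\cK$ with $A(D,\Omega,\rho)$. A projection in this algebra is a continuous family of finite-rank projections on $\cH$, indexed by the connected set $D$, so it has a well-defined \emph{rank}.

\begin{lemma}\label{lem:rank}
If $A\otimes\cK$ contains a projection of rank $r$, then $r\delta=0$.
\end{lemma}

\begin{proof}
The ranges form a vector bundle $E$ over $D$ with $\rho(g)E_y=E_{gy}$. Since $D$ is convex, $\bigwedge^rE$ has a unit section $v$. Define $c_g$ by $(\bigwedge^r\rho(g))v(y)=c_g(y)v(gy)$. These functions satisfy the condition of Lemma \ref{lem:coboundary} for the cocycle $\omega^r$.
\end{proof}

\begin{theorem}\label{thm:untwist}
The summand $A$ is Morita equivalent to an untwisted crossed product $C_0(Z)\rtimes H$, for some action of a finite group $H$ on a locally compact Hausdorff space $Z$, if and only if $\delta=0$. It is Morita equivalent to a commutative algebra if and only if $\delta=0$ and $\Omega$ is torsion-free.
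\end{theorem}

\begin{proof}
Suppose that $\delta=0$, and put $\Lambda_0=\Lambda\cap\Omega$. By Theorem \ref{thm:general} we may replace $\rho$ by an infinite multiple of the ordinary regular representation of the finite group $\Omega/\Lambda_0$. As in Lemma \ref{lem:model}, this gives $A\sim C(D/\Lambda_0)\rtimes(\Omega/\Lambda_0)$. If $\Omega$ is also torsion-free then the action is free, and $A\sim C(D/\Omega)$.

Conversely, suppose that $A\sim C_0(Z)\rtimes H$. The compact space $\widehat A$ maps continuously onto $Z/H$, so $Z$ is compact and the crossed product is unital. The two algebras are then stably isomorphic \cite{BGR}. The projection $|H|^{-1}\sum_{g\in H}g$ cuts out the commutative corner $C(Z/H)$. So $A\otimes\cK$ contains a nonzero projection with commutative corner. Evaluating at a free point shows that its rank is $1$, and Lemma \ref{lem:rank} gives $\delta=0$.

If $A$ is Morita equivalent to a commutative algebra then, in addition, $\widehat A$ is Hausdorff. By Lemma \ref{lem:dual} and the first step in the proof of Lemma \ref{lem:strata}, $\Omega$ acts freely on $D$. Every element of finite order fixes a point of $D$, so $\Omega$ is torsion-free.
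\end{proof}

In \cite[Section 4.3]{CC}, the filtration of $\widetilde X$ by equivariant skeleta is used to construct a spectral sequence that converges to $K_*(A)$ and collapses rationally at $E^2$. When $\Omega$ is torsion-free, $W$ acts freely on $\widetilde X$, and the $E^2$ page consists of the ordinary cohomology groups $H^j(X/W,\Z)$.

\begin{proposition}\label{prop:collapse}
If $\Omega$ is torsion-free and $\delta$ has order $n>1$, then this spectral sequence does not collapse at $E^2$. More precisely, every permanent cycle in $H^0(X/W,\Z)=\Z$ is divisible by $n$.
\end{proposition}

\begin{proof}
The permanent cycles form the image of the edge homomorphism $K_0(A)\to H^0(X/W,\Z)$. This map is induced by restriction to the $0$-skeleton, so it sends a projection to its rank. Since $A$ is stably isomorphic to a unital algebra, $K_0(A)$ is generated by projections in $A\otimes\cK$. Now apply Lemma \ref{lem:rank}.
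\end{proof}

\section{Examples}\label{sec:examples}

\subsection{\texorpdfstring{$\Sp_{2n}(F)$ and $\SO_{2n+1}(F)$}{Symplectic and odd orthogonal groups}}

Let $G$ be $\Sp_{2n}(F)$ or the split group $\SO_{2n+1}(F)$, with $n\geq1$. We use the standard description of its Levi subgroups and their Weyl groups, as in \cite{Gol,AA}. Thus
\[
M=\GL_{n_1}(F)\times\dots\times\GL_{n_r}(F)\times G',\qquad\sigma=\sigma_1\otimes\dots\otimes\sigma_r\otimes\sigma',
\]
with $G'$ of the same type as $G$. The group $W_M$ permutes general linear factors of equal size, and replaces any of the $\sigma_i$ by their contragredients.

After conjugating and twisting we may make two assumptions. First, $\sigma_i=\sigma_j$ whenever $\sigma_j$ is an unramified twist of $\sigma_i$ or of its contragredient. Second, $\sigma_i$ is self-dual whenever its contragredient is one of its unramified twists. We group equal $\sigma_i$ into \emph{blocks}. On a block of size $m$ we take coordinates $x_1,\dots,x_m$ for $\aM$, scaled so that the twists fixing $\sigma_i$ correspond to the integers. Then $\widetilde W$ is a product over the blocks. The factor is $\Z^m\rtimes(\{\pm1\}^m\rtimes S_m)$ for a self-dual block, and $\Z^m\rtimes S_m$ otherwise.

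A reflecting hyperplane is a wall exactly when, along it, induction from $M$ to the Levi subgroup attached to the corresponding root is irreducible \cite{Sil}. Unitary induction is irreducible for general linear groups \cite{Ber}. So the hyperplanes $x_i-x_j\in\Z$ are walls, as are the hyperplanes $x_i+x_j\in\Z$ in a self-dual block (here $i\neq j$). The pair $(D,\Omega)$ is a product over the blocks, with the following factors.

\paragraph{Case 1: the block is not self-dual.} The chamber is $\{x_1\geq\dots\geq x_m\geq x_1-1\}$, the product of a line and a simplex. Its stabiliser is infinite cyclic, generated by
\[
(x_1,\dots,x_m)\mapsto(x_m+1,x_1,\dots,x_{m-1}),
\]
and it acts freely. The quotient is the mapping torus of an orthogonal map of an $(m-1)$-ball, of determinant $(-1)^{m-1}$. As in \cite{Mor}, it is $\T\times[0,1]^{m-1}$ for odd $m$, and $\mathrm{Mb}\times[0,1]^{m-2}$ for even $m$, where $\mathrm{Mb}$ is the closed M\"obius band.

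\paragraph{Case 2: the block is self-dual.} The factor of $\widetilde W$ is generated by the reflections in the facets of the simplex $\{\frac12\geq x_1\geq\dots\geq x_m\geq0\}$. Only the facets $x_m=0$ and $x_1=\frac12$ can fail to lie in walls. Let $\varepsilon\in\{0,1,2\}$ be the number that do fail. This is the number of self-dual unramified twists $\tau$ of $\sigma_i$ for which $\tau\otimes\sigma'$ induces reducibly. The stabiliser of the chamber is generated by these $\varepsilon$ reflections, and the chamber is the union of the translates of the simplex under that group.

If $m=1$ and $\varepsilon=2$ we obtain the infinite dihedral group acting on $\R$. Otherwise the stabiliser is $(\Z/2\Z)^\varepsilon$, generated by reflections in orthogonal hyperplanes, and the chamber is compact. Radial projection from its barycentre identifies it with $[-1,1]^m$, on which the group changes the signs of $\varepsilon$ coordinates.

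\begin{theorem}\label{thm:classical}
Each Plancherel summand $A$ of $C^*_r(G)$ is isomorphic to
\[
\cK\otimes C(\T^a\times\mathrm{Mb}^b\times[0,1]^c)\otimes\big(C[-1,1]\rtimes\Z/2\Z\big)^{\otimes d}\otimes\big(C(\T)\rtimes\Z/2\Z\big)^{\otimes e},
\]
where $\Z/2\Z$ acts by reflections. Here $a$ and $b$ count the non-self-dual blocks of odd and of even size; $e$ counts the self-dual blocks with $(m,\varepsilon)=(1,2)$; $d$ is the sum of $\varepsilon$ over the other self-dual blocks; and $a+2b+c+d+e=r$.

Two such summands are isomorphic if and only if their duals are homeomorphic, and this holds if and only if they have the same quintuple $(a,b,c,d,e)$. Moreover $K_*(A)\cong\bigwedge^*(\Z^{a+b})\otimes\Z^{2^d3^e}$, graded by the parity of the exterior degree.
\end{theorem}

\begin{proof}
We first check that $\delta=0$ (compare \cite[Section 3.1]{CC}). We have
\[
\Omega\cong\Z^{a+b}\times(\Z/2\Z)^d\times(\Z/2\Z*\Z/2\Z)^e,
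\]
and $H^2(\,\cdot\,,\T)$ vanishes for each of the $a+b+d+e$ factors. Distinct factors involve disjoint sets of general linear factors of $M$. Their elements have commuting representatives $\tilde s$, namely signed block permutation matrices acting by $\pm1$ on the space of $G'$. The corresponding operators $T_w$ act on different tensor factors of $\sigma$. So the lifts to $\mathcal E$ of distinct factors commute, and the pullback of $\mathcal E$ to $\Omega$ splits.

The stated isomorphism now follows from the two cases above, Theorem \ref{thm:main}(3), and the first paragraph of the proof of Theorem \ref{thm:untwist}.

By Theorem \ref{thm:main}(1), the dual determines the group $\Omega$ and the dimension $r$. The centre of $\Omega$ determines $a+b$ and $d$, and the rank of a free abelian subgroup of finite index then determines $e$. The dual also determines the manifold $D^{(0)}/\Omega$, which is the product of $\T^a$, of $b$ open M\"obius bands, and of a Euclidean space. The top nonzero Stiefel--Whitney class of this manifold has degree $b$, and these classes are topological invariants. So the dual determines all five integers.

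The two crossed products in the statement have $(K_0,K_1)$ equal to $(\Z^2,0)$ and $(\Z^3,0)$; see \cite[Section 5.3]{CC}. The K\"unneth theorem gives the last assertion.
\end{proof}

\subsection{Twists of every order}\label{sec:order-n}

The following construction has a precedent in the example of Kutzko studied in \cite{Roc,AP}, where a Weyl group element preserves an orbit of unramified twists without fixing any point of it.

\begin{theorem}\label{thm:order-n}
Let $n\geq2$, and suppose that the residue field of $F$ has cardinality $q\equiv1\pmod n$. There are a reductive group $G$ over $F$ and a pair $(M,\sigma)$, with $\dim X=n+2$, such that $W$ acts freely on $X$ and $\delta$ has order $n$.

In particular, every $\Ind(\sigma\otimes\chi)$ is irreducible, but $C^*_r(G)_{(M,\sigma)}$ is not Morita equivalent to any untwisted crossed product of a commutative algebra by a finite group, and its spectral sequence does not collapse at $E^2$.
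\end{theorem}

\begin{proof}
The last sentence follows from the first assertion, Theorem \ref{thm:untwist} and Proposition \ref{prop:collapse}.

\emph{The group.} Let $\cO$ be the ring of integers of $F$, $v$ the normalised valuation, $\varpi$ a uniformiser, and $\zeta\in F$ a primitive $(q-1)$th root of unity. The characters of $F^\times$ of order dividing $n$ form a group isomorphic to $(\Z/n\Z)^2$. A basis is given by $u=e^{2\pi iv(\cdot)/n}$ and the character $\eta$ with $\eta(\zeta)=e^{2\pi i/n}$ and $\eta(\varpi)=1$. By local class field theory there are abelian extensions $L_0,L_1,L_2$ of $F$ whose norm maps $N_0,N_1,N_2$ have images
\[
\langle\zeta\varpi^n\rangle(\cO^\times)^n,\qquad\langle\varpi\rangle(\cO^\times)^n,\qquad\langle\zeta\varpi\rangle(\cO^\times)^n,
\]
where $(\cO^\times)^n$ is the group of $n$th powers. Let $\mathbb D$ be the central division algebra over $F$ of invariant $1/n$. Put
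\[
M'=\{(c,z_0,z_1,z_2)\in\mathbb D^\times\times L_0^\times\times L_1^\times\times L_2^\times\ |\ \Nrd(c)N_0(z_0)=N_1(z_1)N_2(z_2)\},
\]
let $\Delta:M'\to F^\times$ be the common value of the two sides, and define
\[
G=\{(g,m)\in\GL_n(F)\times M'\ |\ \det g=\Delta(m)\}.
\]
Over an algebraic closure, the two equations can be solved for one coordinate of $z_0$ and one of $z_1$. So the underlying algebraic group is connected and reductive. Let $M$ be the subgroup on which $g=\diag(a_1,\dots,a_n)$ is diagonal. It is a minimal Levi subgroup, isomorphic to $(F^\times)^{n-1}\times M'$. We have $W_M=S_n$ and $\dim X=(n-1)+3$.

We note two properties of $M'$. First, the images of $N_1$ and $N_2$ generate $F^\times$, so the projection $M'\to\mathbb D^\times\times L_0^\times$ is surjective. Second, each $N_j$ maps units into $(\cO^\times)^n$. So for every character $\phi$ of $F^\times$ with $\phi^n=1$, the characters $\phi\circ\Delta$ and $\phi\circ\Nrd$ of $M'$ are unramified.

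\emph{The representation.} The quotient of $\mathbb D^\times$ by its principal units has generators $z,\Pi$ and relations $z^{q^n-1}=1$ and $\Pi z\Pi^{-1}=z^q$. Let $\lambda\in\T$ have order $n(q-1)$, a divisor of $q^n-1$, and put $\xi=\lambda^{q-1}$. The matrix
\[
\tau(z)=\lambda\diag(1,\xi,\dots,\xi^{n-1})
\]
satisfies $\tau(z)^q=\xi\tau(z)$. Letting $\tau(\Pi)$ be the cyclic permutation matrix that conjugates $\tau(z)$ to $\xi\tau(z)$, we obtain an irreducible unitary representation $\tau$ of $\mathbb D^\times$, and hence of $M'$.

Conjugation by the matrices $\tau(z)^j\tau(\Pi)^k$ twists $\tau$ by each of the $n^2$ characters of $\mathbb D^\times$ of order dividing $n$. These are the characters $\phi\circ\Nrd$ with $\phi^n=1$. An irreducible representation of dimension $n$ is fixed by at most $n^2$ twists, so there are no others. The commutators of these matrices define a nondegenerate alternating pairing on this group of characters.

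For characters $\mu_j$ of $F^\times$ and a representation $\pi$ of $M'$, write $[\mu_1,\dots,\mu_n;\pi]$ for the representation $\prod_j\mu_j(a_j)\,\pi(m)$ of $M$. We take
\[
\sigma=[\eta,\eta^2,\dots,\eta^n;\tau].
\]
It belongs to the discrete series because $M$ is compact modulo its centre. The group $W\cap X$ consists of the characters $\phi\circ\Nrd$ with $\phi^n=1$. The $n$-cycle $s_0=(1\,2\cdots n)$ sends $\sigma$ to its twist by the unramified character $\eta^{\pm1}\circ\Delta$, so $s_0$ lies in the image of $W$.

\emph{Freeness.} An unramified twist of $\sigma$ has the form $[\mu_1,\dots,\mu_n;\pi]$, where $\mu_j=\eta^j$ on $\cO^\times$ and $\pi$ is a twist of $\tau$. Suppose that $s\in S_n$ fixes its class. Restricting to $M\cap\SL_n(F)$ shows that $\mu_{s(j)}=\mu_j\phi$ for a character $\phi$ independent of $j$. Taking the product over $j$ gives $\phi^n=1$. We must also have $\pi\otimes(\phi\circ\Delta)\cong\pi$, so $\phi\circ\Delta$ factors through $\mathbb D^\times$. Evaluating it on elements with $c=1$ gives $\phi\circ N_0=1$, which forces $\phi$ to be a power of $u$. Restriction to $\cO^\times$ now shows that $s=1$.

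So $W$ acts freely on $X$. There are no walls, and $\Omega=\widetilde W$ acts freely on $D=\aM$.

\emph{The order of $\delta$.} Take $K$ to contain $\SL_n(\cO)$, and choose the lifts $\tilde s$ in that subgroup. The last factor in \eqref{eq:gamma} is then a scalar $n$th root of unity. Taking determinants in \eqref{eq:gamma} shows that $\gamma^n$ is a coboundary, so $n\delta=0$.

For the lower bound, scale $\aM$ so that $\Theta(r\alpha)=e^{2\pi ir\,v(\alpha(\cdot))}$ for each rational character $\alpha$ of $M$ and each $r\in\R$. Let $e_j$ be the rational character $a_j$, so that $\Delta=\sum_je_j$ in $\aM$. Put
\[
t=e_1-\tfrac1n\Delta.
\]
Then $\Theta(t)=u^{-1}\circ\Delta=u^{-1}\circ\Nrd$, and $\sum_{j=0}^{n-1}s_0^jt=0$. Choose $b$ in the real span of the rational characters of $M'$ with $\Theta(b)=\eta\circ\Nrd$. Then $s_0b=b$. Both $t$ and $b$ are translations in $\Omega$, and their images form a basis of $W\cap X$. Hence
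\[
\kappa=\omega(t,b)/\omega(b,t),
\]
which is the commutator of $T_{\Theta(t)}$ and $T_{\Theta(b)}$, is a primitive $n$th root of unity.

Suppose that $k\delta=0$. Then $\omega^k$ is cohomologous to $e^{2\pi i\beta}$ for some real-valued cocycle $\beta$ on $\Omega$. On the translation subgroup, the form $\langle x,y\rangle=\beta(x,y)-\beta(y,x)$ is the commutator in the central extension defined by $\beta$. It is therefore biadditive and invariant under conjugation by $\Omega$. It follows that
\[
n\langle t,b\rangle=\sum_{j=0}^{n-1}\langle s_0^jt,b\rangle=0.
\]
So $\kappa^k=e^{2\pi i\langle t,b\rangle}=1$, and $n$ divides $k$.
\end{proof}

\subsection{\texorpdfstring{Homeomorphic duals with different $K$-theory}{Homeomorphic duals with different K-theory}}

Let $\mathrm{Kb}$ denote the Klein bottle.

\begin{corollary}
There are Plancherel summands $A_1$ and $A_2$, both with dual homeomorphic to $\mathrm{Kb}\times\T^2$, such that
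\[
K_1(A_1)\cong\Z^4\oplus\Z/2\Z\qquad\text{and}\qquad K_1(A_2)\cong\Z^4\oplus(\Z/2\Z)^2.
\]
\end{corollary}

\begin{proof}
For suitable $F$, the algebra $C^*_r(\SL_8(F))$ has a summand that is Morita equivalent to $C(\mathrm{Kb})$; see \cite{AP} and \cite[Section 5.2]{CC}. So $\SL_8(F)\times(F^\times)^2$ has a summand $A_2\sim C(\mathrm{Kb}\times\T^2)$. Since $K^0(\mathrm{Kb})\cong\Z\oplus\Z/2\Z$ and $K^1(\mathrm{Kb})\cong\Z$, the group $K_1(A_2)$ is as stated.

Let $A_1$ be the summand of Theorem \ref{thm:order-n} for $n=2$. Write $\aM=\R t\oplus V$, where $V$ is the three-dimensional fixed space of $s_0$. Every character in $W\cap X$ is trivial on $\diag(\varpi,\varpi^{-1})\in\SL_2(F)$, while $\Theta(rt+y)$ takes the value $e^{2\pi ir}$ there for $y\in V$. So the translation subgroup of $\Omega$ is $\Z t\oplus\Lambda'$ for a lattice $\Lambda'\subset V$. An element of the other coset acts by $(r,y)\mapsto(r_0-r,y+y_0)$. Its square is a translation, so $2y_0\in\Lambda'$, and freeness gives $y_0\notin\Lambda'$. After changing $y_0$ by an element of $\Lambda'$, we may assume that $2y_0$ belongs to a basis of $\Lambda'$. Hence $\widehat{A_1}=\aM/\Omega\cong\mathrm{Kb}\times\T^2$.

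This manifold has
\[
H^1\cong\Z^3,\qquad H^3\cong\Z\oplus(\Z/2\Z)^2,\qquad H^4\cong\Z/2\Z.
\]
From the $E^2$ page onward, the only differentials that can be nonzero are $H^0\to H^3$ and $H^1\to H^4$. The first is nonzero by Proposition \ref{prop:collapse}, and its image is finite because the spectral sequence collapses rationally. Its cokernel is therefore $\Z\oplus\Z/2\Z$. The kernel of the second is isomorphic to $\Z^3$. We obtain an exact sequence $0\to\Z\oplus\Z/2\Z\to K_1(A_1)\to\Z^3\to0$, which splits.
\end{proof}

\end{document}
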